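\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Dh}{\widehat{D}}
\newcommand{\Pl}{\underline{P}}
\newcommand{\Pu}{\overline{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The possible temperatures]{On the possible temperatures for the
  $C^*$-algebra of a locally injective surjection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{Th2} K. Thomsen proved that the $C^*$-algebra
$C^*_r(\Gamma_\varphi)$ of a locally injective surjection
$\varphi : X \to X$ is also the $C^*$-algebra of a local homeomorphism, and
he used this to study the set $\Sigma_F$ of inverse temperatures
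$\beta \neq 0$ at which the generalized gauge action with potential $F$ has a
KMS state. He obtained bounds for $\Sigma_F$, and for a strictly positive or
strictly negative potential he showed that $\Sigma_F$ is non-empty exactly
when the maximal growth rate $h_m(\varphi)$ of the number of pre-images is
positive. His existence theorem produces one element of $\Sigma_F$. The
passage to a local homeomorphism has since been generalized by Brix, Hume and
Li, \cite{BHL}. Our subject is the set $\Sigma_F$.

This set is understood for some classes of maps. Kumjian and Renault,
\cite{KR}, treated exact and positively expansive local homeomorphisms, and
\cite{Th3} contains existence criteria for KMS weights in the setting of
locally compact Markov shifts. For the gauge action, $F = 1$, the work of
Matsumoto, Watatani and Yoshida, \cite{MWY}, and of Pinzari, Watatani and
Yonetani, \cite{PWY}, describes the largest and the smallest inverse
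temperature by spectral radii, without deciding what happens between them.
The work closest to ours is that of Christensen and Thomsen, \cite{CT}, who
solved the problem for homeomorphisms: in that case membership of $\Sigma_F$
depends only on the sign of $\beta$, and not even on the sign when the algebra
is simple. Christensen and Vaes, \cite{CV}, extended the first statement to
actions of groups of subexponential growth. They also showed that minimal
actions of groups of exponential growth can have an arbitrary closed set of
inverse temperatures, as was known for periodic flows on simple
$C^*$-algebras from \cite{BEH}.

The purpose of this paper is to determine $\Sigma_F$ for every locally
injective surjection and every potential, with no assumption on the sign of
$F$. The answer involves only the sums
$$
Z_n(\beta,x) = \sum_{y \in \varphi^{-n}(x)}
e^{-\beta \sum_{j=0}^{n-1} F(\varphi^j(y))} .
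$$
We show in Theorem \ref{criterion} that there is a $\beta$-KMS state if and
only if
$$
\inf_{x \in X} \left( 1 - 2Z_n(\beta,x) + Z_{2n}(\beta,x) \right) \leq 0
\quad \text{for all } n .
$$
Although the orbits typically grow exponentially, the flexibility found in
\cite{CV} is absent: gaps in the set of temperatures $1/\beta$ force the
algebra to have ideals. When the closure of this set has $k$ components there
is a chain of gauge invariant ideals of length $k$, cf. Theorem \ref{gaps}.
For a simple algebra we show in Theorem \ref{simple} that $\beta \in \Sigma_F$
if and only if $0$ lies between the exponential growth rates of
$\inf_x Z_n(\beta,x)$ and $\sup_x Z_n(\beta,x)$, and that the temperatures
are the non-zero points of a compact interval unless $\varphi$ is a
homeomorphism. In particular, for the gauge action on a simple algebra
\emph{every} non-zero $\beta$ allowed by the bounds in Theorem 6.8 of
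\cite{Th2} is an inverse temperature.

In the last section we show that there are no further restrictions. Every
compact interval of temperatures occurs for a simple algebra, and without
simplicity $\Sigma_F$ can be any closed subset of $\mathbb R \setminus \{0\}$.
Moreover, for all $0 < a \leq b$ there is a subshift with a simple
$C^*$-algebra whose gauge action has $[a,b]$ as its set of inverse
temperatures. As in \cite{Th2} we leave out $\beta = 0$, and we do not attempt
to describe the simplex of KMS states for a given $\beta$.

\section{Recap about $C^*_r(\Gamma_\varphi)$ and its KMS states}\label{recap}

Throughout, $X$ is a compact metric space and $\varphi : X \to X$ is a
continuous and locally injective surjection. The groupoid $\Gamma_\varphi$
consists of the triples $(x,k-l,y)$ with $k,l \geq 0$ and
$\varphi^k(x) = \varphi^l(y)$. For fixed $k,l$ these triples form a compact
open subset, topologized as a subset of $X \times X$. The algebra
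$C^*_r(\Gamma_\varphi)$ of \cite{Th1} is the reduced completion of the
convolution $*$-algebra generated by $C_c(\Gamma_\varphi)$. Restriction to the
unit space is a conditional expectation onto an abelian $C^*$-subalgebra $D$
of bounded functions on $X$. It contains $C(X)$, with equality when $\varphi$
is open. A real-valued $F \in D$ defines the generalized gauge action
$\alpha^F$, which fixes $D$ and satisfies
$\alpha^F_t(V_\varphi) = e^{itF}V_\varphi$, where $V_\varphi$ is the canonical
isometry. Set
$$
\Sigma_F = \left\{ \beta \in \mathbb R \setminus \{0\} : \ \text{there is a
$\beta$-KMS state for $\alpha^F$} \right\} .
$$
Note that $\Sigma_{-F} = -\Sigma_F$. Let $\Dh$ be the Gelfand spectrum of $D$.
Through point evaluations we regard $X$ as a dense subset of $\Dh$; the
inclusion need not be continuous. We need the following results from Sections
4 and 5, Lemma 6.1 and Theorem 6.2 of \cite{Th2}. (The numbers refer to the
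arXiv version.)

\begin{thm}[Thomsen]\label{thomsen}
There is a surjective local homeomorphism $\psi : \Dh \to \Dh$ which extends
$\varphi$ and has the following properties.
\begin{enumerate}
\item[1)] $\psi^{-1}(x) = \varphi^{-1}(x)$ for all $x \in X$.
\item[2)] There is an isomorphism
  $C^*_r(\Gamma_\varphi) \cong C^*_r(\Gamma_\psi)$ which is the identity on
  $D = C(\Dh)$ and intertwines the gauge actions.
\item[3)] A number $\beta \neq 0$ is in $\Sigma_F$ if and only if there is a
  state $\chi$ on $D$ such that $\chi \circ L_{-\beta F} = \chi$, where
$$
L_{-\beta F}(g)(c) = \sum_{c' \in \psi^{-1}(c)} e^{-\beta F(c')} g(c') .
$$
\end{enumerate}
\end{thm}

A set $B \subseteq \Dh$ is \emph{totally invariant} when $\psi^{-1}(B) = B$.
Since $\Gamma_\psi$ is \'etale, Propositions II.4.5 and II.4.6 of \cite{Re}
give the next statement. See \cite{CaT} for a complete account of the ideals.

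\begin{prop}\label{ideals}
For a closed totally invariant set $B$ the reduction of $\Gamma_\psi$ to
$\Dh \setminus B$ defines a gauge invariant ideal $I_B$ in
$C^*_r(\Gamma_\varphi)$, and $B \mapsto I_B$ is injective and order reversing.
If $\emptyset$ and $\Dh$ are the only closed totally invariant sets, and the
points that are not pre-periodic under $\psi$ are dense in $\Dh$, then
$C^*_r(\Gamma_\varphi)$ is simple.
\end{prop}

\section{A dichotomy for positive operators}

In this section we decide when a positive operator on a commutative
$C^*$-algebra has a fixed state. The proof starts from a standard separation
argument. The point is that the function which it produces forces an
exponential dichotomy, reminiscent of those for linear skew products without
bounded orbits, \cite{SS}.

\begin{thm}\label{dichotomy}
Let $Y$ be a compact Hausdorff space and $L : C(Y) \to C(Y)$ a positive linear
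operator such that $L(1)$ is strictly positive. Set $a_n = L^n(1)$. The
following are equivalent.
\begin{enumerate}
\item[1)] There is no state $\chi$ on $C(Y)$ such that $\chi \circ L = \chi$.
\item[2)] There is an $n \geq 1$ such that $1 - 2a_n + a_{2n}$ is strictly
  positive.
\item[3)] There is a closed set $A \subseteq Y$, possibly empty, such that
  $a_n(y) \to 0$ when $y \in A$ and $a_n(y) \to \infty$ when $y \notin A$.
\end{enumerate}
When these conditions hold there are constants $C > 0$ and $\lambda > 1$ such
that
\begin{equation}\label{decay}
a_n(y) \leq C\lambda^{-n}, \qquad y \in A, \ n \geq 0,
\end{equation}
and
\begin{equation}\label{growth}
\liminf_{n \to \infty} \ \lambda^{-n} \min_{y \in K} a_n(y) > 0
\end{equation}
for every non-empty compact set $K \subseteq Y \setminus A$.
\end{thm}

\begin{proof}
2) $\Rightarrow$ 1): A fixed state takes the value $1$ on every $a_n$, and
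hence the value $0$ on $1 - 2a_n + a_{2n}$.

\smallskip

3) $\Rightarrow$ 1): Suppose that $\chi$ is a fixed state, and let $\mu$ be
the corresponding measure. Since $\int a_n \, d\mu = 1$ for all $n$, Fatou's
lemma shows that $\mu(A) = 1$. As $A$ is compact there is an $N$ such that
$\min_{1 \leq n \leq N} a_n < \frac12$ on $A$. Set $s = 2^{1/N}$ and
$$
g = \min_{0 \leq n < N} s^n a_n ,
$$
a strictly positive continuous function. The positivity of $L$ gives
$$
sL(g) \leq \min_{1 \leq n \leq N} s^n a_n .
$$
On $A$ the right hand side is less than $1 = a_0$, and it is therefore at most
$g$ there. Integration yields $s\chi(g) \leq \chi(g)$, which is impossible.

\smallskip

Assume now 1). The subspace $\{L(g) - g : \ g \in C(Y,\mathbb R)\}$ must meet
the open convex cone of strictly positive functions. Indeed, otherwise the
Hahn--Banach theorem would give a non-zero functional which vanishes on the
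subspace and is positive on the cone, and a multiple of it would be a fixed
state. There is therefore an $f \in C(Y,\mathbb R)$ such that
$L(f) \geq f + 1$. Set $u_n = L^n(f)$, $C = \|f\| + 1$ and
$\lambda = 1 + C^{-1}$. Since $L^n$ is positive,
\begin{equation}\label{basic}
u_{n+1} \geq u_n + a_n \quad \text{and} \quad |u_n| \leq Ca_n .
\end{equation}
In particular $u_{n+1} \geq u_n + C^{-1}|u_n|$. Write $u_n = u_n^+ - u_n^-$ for
the decomposition into positive and negative parts. Since
$0 \leq 1 - C^{-1} \leq \lambda^{-1}$, the last inequality implies that
\begin{equation}\label{parts}
u_{n+1}^+ \geq \lambda u_n^+ \quad \text{and} \quad
u_{n+1}^- \leq \lambda^{-1} u_n^- .
\end{equation}
It follows from \eqref{basic} and \eqref{parts} that
\begin{equation}\label{an}
a_n \leq u_{n+1}^+ + u_n^- \leq u_{n+1}^+ + C\lambda^{-n} .
\end{equation}
For $n \geq 1$ we have
$u_{n+1}^+ \leq \lambda^{1-n}u_{2n}^+ \leq C\lambda^{1-n}a_{2n}$, and hence
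$$
a_n \leq C\lambda^{1-n}(1 + a_{2n}) .
$$
This gives 2) as soon as $C\lambda^{1-n} < \frac12$.

Set $A = \{y \in Y : \ u_n(y) \leq 0 \text{ for all } n\}$. This set is closed,
and \eqref{decay} follows from \eqref{an}. Its complement is the increasing
union of the open sets $\{u_n > 0\}$. When $K \subseteq Y \setminus A$ is
compact there are therefore an $N$ and a $\delta > 0$ such that
$u_N \geq \delta$ on $K$, and then
$$
a_n \geq C^{-1}u_n^+ \geq C^{-1}\delta\lambda^{n-N}
$$
on $K$ for all $n \geq N$. This proves \eqref{growth}, and 3) follows from
\eqref{decay} and \eqref{growth}.
\end{proof}

\section{KMS states}

Fix a real-valued $F \in D$ and set $F_n = \sum_{j=0}^{n-1} F \circ \psi^j$.
For $\beta \in \mathbb R$ and $c \in \Dh$, set
$$
Z_n(\beta,c) = L_{-\beta F}^n(1)(c) = \sum_{c' \in \psi^{-n}(c)}
e^{-\beta F_n(c')} .
$$
On $X$ this agrees with the sum in the introduction, by 1) of Theorem
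\ref{thomsen}. The infimum and the supremum of a real-valued element of $D$
are the same over $X$ as over $\Dh$. The sequence $\inf_x Z_n(\beta,x)$ is
supermultiplicative and $\sup_x Z_n(\beta,x)$ is submultiplicative, so we can
define
$$
\Pl(\beta) = \lim_{n \to \infty} \frac1n \log \inf_{x \in X} Z_n(\beta,x),
\qquad
\Pu(\beta) = \lim_{n \to \infty} \frac1n \log \sup_{x \in X} Z_n(\beta,x) .
$$
Both functions are Lipschitz with constant $\|F\|$. Their values at $0$ are
$$
h_-(\varphi) = \lim_{n} \frac1n \log \min_{x \in X} \#\varphi^{-n}(x)
\quad \text{and} \quad
h_m(\varphi) = \lim_{n} \frac1n \log \max_{x \in X} \#\varphi^{-n}(x) ,
$$
the numbers denoted by $m$ and $M$ in Theorem 6.8 of \cite{Th2}. Finally, set
$$
A_\beta = \left\{ c \in \Dh : \ \lim_{n \to \infty} Z_n(\beta,c) = 0
\right\} .
$$

\subsection{Existence of KMS states}

\begin{thm}\label{criterion}
Let $\beta \in \mathbb R \setminus \{0\}$. The following are equivalent.
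\begin{enumerate}
\item[1)] There is a $\beta$-KMS state for $\alpha^F$.
\item[2)] $\inf_{x \in X} \left(1 - 2Z_n(\beta,x) + Z_{2n}(\beta,x)\right)
  \leq 0$ for all $n \geq 1$.
\item[3)] Either $A_\beta$ is not closed, or there is a $c \in \Dh$ such that
  $Z_n(\beta,c)$ tends neither to $0$ nor to $\infty$.
\end{enumerate}
These conditions imply that $\Pl(\beta) \leq 0 \leq \Pu(\beta)$. They hold when
$\Pl(\beta) = 0$, when $\Pu(\beta) = 0$, and when $0$ is a condensation point
of the sequence $\frac1n \log Z_n(\beta,c)$ for some $c \in \Dh$.
\end{thm}

\begin{proof}
The equivalence follows from 3) of Theorem \ref{thomsen} and Theorem
\ref{dichotomy}, applied to $L_{-\beta F}$. A fixed state takes the value $1$
on $Z_n(\beta,\cdot)$ for all $n$, whence $\Pl(\beta) \leq 0 \leq \Pu(\beta)$
when $\beta \in \Sigma_F$. When $\beta \notin \Sigma_F$ it follows from
\eqref{decay} and \eqref{growth} that $0$ is not a condensation point of
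$\frac1n \log Z_n(\beta,c)$ for any $c$, and that
\begin{equation}\label{signs}
\begin{split}
&\Pl(\beta) > 0 \ \text{ if } A_\beta = \emptyset, \qquad
 \Pl(\beta) < 0 \ \text{ if } A_\beta \neq \emptyset, \\
&\Pu(\beta) < 0 \ \text{ if } A_\beta = \Dh, \qquad
 \Pu(\beta) > 0 \ \text{ if } A_\beta \neq \Dh .
\end{split}
\end{equation}
This proves the last statement.
\end{proof}

Condition 2) shows in particular that $\Sigma_F$ is closed in
$\mathbb R \setminus \{0\}$. Under the hypothesis on $F$ in the existence
theorem of \cite{Th2}, Theorem 6.12, we obtain the following. The KMS state at
$\beta_+$ is the one found there; for $F = 1$ compare also Corollary 2.6 of
\cite{PWY}.

\begin{cor}\label{positive}
Assume that $\lim_n \frac1n \inf_{x \in X} F_n(x) > 0$. Then $\Pl$ and $\Pu$
are strictly decreasing, with unique zeros $\beta_-$ and $\beta_+$, where
$0 \leq \beta_- \leq \beta_+$, and
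$$
\{\beta_-,\beta_+\} \setminus \{0\} \subseteq \Sigma_F \subseteq
[\beta_-,\beta_+] .
$$
Furthermore, $\beta_- > 0$ if and only if $h_-(\varphi) > 0$, and
$\beta_+ > 0$ if and only if $h_m(\varphi) > 0$. When $F = 1$ we have
$\beta_- = h_-(\varphi)$ and $\beta_+ = h_m(\varphi)$.
\end{cor}

\begin{proof}
Let $\delta > 0$ be the limit. For $t > 0$ we have
$Z_n(\beta + t,c) \leq e^{-t \inf F_n} Z_n(\beta,c)$, so
$P(\beta + t) \leq P(\beta) - t\delta$ for $P = \Pl$ and for $P = \Pu$. In both
cases $P$ is continuous, $P(0) \geq 0$ because $\varphi$ is surjective, and
$P(\beta) = P(0) - \beta$ when $F = 1$. Now apply Theorem \ref{criterion}.
\end{proof}

\subsection{Gaps and ideals}

We compare the sets $A_\beta$ for different $\beta$ by means of two elementary
inequalities.

\begin{lemma}\label{norms}
Let $\beta,\gamma \in \mathbb R \setminus \{0\}$ and $c \in \Dh$.
\begin{enumerate}
\item[1)] If $\gamma/\beta \geq 1$, then
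  $Z_n(\gamma,c) \leq Z_n(\beta,c)^{\gamma/\beta}$.
\item[2)] If $\gamma/\beta < 0$, then
  $Z_n(\gamma,c) \geq Z_n(\beta,c)^{\gamma/\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-empty finite family of positive numbers $w_i$ we have
$\sum_i w_i^p \leq (\sum_i w_i)^p$ when $p \geq 1$, and
$\sum_i w_i^p \geq w_1^p \geq (\sum_i w_i)^p$ when $p < 0$.
\end{proof}

\begin{lemma}\label{core}
Let $\beta \neq 0$ and $\beta \notin \Sigma_F$. The set
$$
B_\beta = \bigcap_{n \geq 0} \psi^{-n}(A_\beta)
$$
is closed and totally invariant, and it determines $A_\beta$: a point $c$ is
in $A_\beta$ if and only if every open set containing $B_\beta$ contains
$\psi^{-n}(c)$ for all large $n$. In particular, $B_\beta = \emptyset$ only
when $A_\beta = \emptyset$.
\end{lemma}

\begin{proof}
$A_\beta$ is closed by Theorem \ref{criterion}, and
$\psi^{-1}(A_\beta) \subseteq A_\beta$ because
$Z_{n+1}(\beta,\psi(c)) \geq e^{-\beta F(c)}Z_n(\beta,c)$. The compact sets
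$\psi^{-n}(A_\beta)$ are therefore decreasing. It follows that $B_\beta$ is
closed and totally invariant, and that an open set which contains $B_\beta$
contains $\psi^{-n}(A_\beta)$ for all large $n$. Thus the points of $A_\beta$
have the stated property.

Assume conversely that $c$ has this property. By \eqref{decay} there is an $N$
such that the open set $U = \{Z_N(\beta,\cdot) < \frac12\}$ contains
$B_\beta$. For all large $n$ we have $\psi^{-n}(c) \subseteq U$, and hence
$$
Z_{n+N}(\beta,c) = \sum_{c' \in \psi^{-n}(c)} e^{-\beta F_n(c')}Z_N(\beta,c')
\leq \tfrac12 Z_n(\beta,c) .
$$
It follows that $c \in A_\beta$. The last statement holds because
$\psi^{-n}(c)$ is never empty.
\end{proof}

\begin{lemma}\label{strict}
Let $\gamma \in \Sigma_F$ and $\beta \notin \Sigma_F$, with
$0 < \gamma < \beta$.
\begin{enumerate}
\item[1)] $B_\beta \neq \emptyset$.
\item[2)] If $0 < \beta' < \gamma$ and $\beta' \notin \Sigma_F$, then
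  $B_{\beta'} \subsetneq B_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $A_\beta$ we have $Z_n(\beta,\cdot) \to \infty$, and then also
$Z_n(\gamma,\cdot) \to \infty$ by 1) of Lemma \ref{norms}. Since
$\gamma \in \Sigma_F$, Theorem \ref{criterion} shows that
$A_\beta \not\subseteq A_\gamma$. In particular $A_\beta \neq \emptyset$, and
1) follows from Lemma \ref{core}. In the situation of 2), Lemma \ref{norms}
gives $A_{\beta'} \subseteq A_\gamma \subseteq A_\beta$. Thus
$A_{\beta'} \subsetneq A_\beta$, and $B_{\beta'} \subsetneq B_\beta$ by Lemma
\ref{core}.
\end{proof}

Let $T_F$ be the closure in $\mathbb R$ of the set
$\{1/\beta : \ \beta \in \Sigma_F\}$ of temperatures. Since $\Sigma_F$ is
closed in $\mathbb R \setminus \{0\}$, a number $\beta \neq 0$ is in
$\Sigma_F$ if and only if $1/\beta \in T_F$.

\begin{thm}\label{gaps}
Assume that $T_F$ has at least $k \geq 2$ connected components. Then there are
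gauge invariant ideals
$$
\{0\} = I_0 \subsetneq I_1 \subsetneq \dots \subsetneq I_k =
C^*_r(\Gamma_\varphi) .
$$
\end{thm}

\begin{proof}
Since the complement of $T_F$ is open and the temperatures are dense in $T_F$,
we can choose non-zero numbers
$$
s_1 < t_1 < s_2 < \dots < t_{k-1} < s_k
$$
such that $1/s_i \in \Sigma_F$ and $1/t_i \notin \Sigma_F$. Write
$B(i) = B_{1/t_i}$ and let $r$ be the number of negative $t_i$'s. Lemma
\ref{strict}, applied to $-F$ and to $F$, shows that
$$
\emptyset \subsetneq B(1) \subsetneq \dots \subsetneq B(r)
\quad \text{and} \quad
\emptyset \subsetneq B(k-1) \subsetneq \dots \subsetneq B(r+1) .
$$
Let $B^-$ and $B^+$ be the last sets in the first and the second chain,
respectively. Thus $B^- = \emptyset$ when $r = 0$ and $B^+ = \emptyset$ when
$r = k-1$. By 2) of Lemma \ref{norms} we have $Z_n(\gamma,\cdot) \to \infty$ on
$B^-$ for all $\gamma > 0$. In particular $B^- \cap B^+ = \emptyset$.

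We claim that $B^- \cup B^+ \neq \Dh$. Replacing $F$ by $-F$ if necessary we
may assume that $\gamma = 1/s_{r+1}$ is positive. If $r < k-1$ we have
$\gamma > 1/t_{r+1} > 0$, so that $Z_n(\gamma,\cdot) \to 0$ on $B^+$ by 1) of
Lemma \ref{norms}; if $r = k-1$ this conclusion is vacuous. If the claim were
false, $Z_n(\gamma,\cdot)$ would tend to $0$ on the closed set $B^+$ and to
$\infty$ on its complement. This contradicts Theorem \ref{criterion} because
$\gamma \in \Sigma_F$.

Now continue the first chain by the sets
$B^- \cup B(k-1), \dots, B^- \cup B(r+1)$ and finally by $\Dh$. The result is a
chain of closed totally invariant sets from $\emptyset$ to $\Dh$ with
$r + (k-1-r) + 1 = k$ strict inclusions. Apply Proposition \ref{ideals}.
\end{proof}

\subsection{The simple case}

\begin{thm}\label{simple}
Assume that $C^*_r(\Gamma_\varphi)$ is simple, or just that it has no
non-trivial gauge invariant ideals. Then
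\begin{equation}\label{formula}
\Sigma_F = \left\{ \beta \neq 0 : \ \Pl(\beta) \leq 0 \leq \Pu(\beta)
\right\} .
\end{equation}
If, in addition, $\varphi$ is not injective, the following hold.
\begin{enumerate}
\item[1)] $T_F$ is a compact interval, possibly empty or a single point.
  That is, $\Sigma_F$ is one of the sets
$$
\emptyset, \quad [a,b], \quad [-b,-a], \quad [a,\infty), \quad (-\infty,-a],
\quad (-\infty,-a'] \cup [a,\infty),
$$
  where $0 < a \leq b$ and $a' > 0$.
\item[2)] $\Sigma_F = [\beta_-,\beta_+]$ when $F$ is as in Corollary
  \ref{positive}.
\item[3)] For the gauge action, $\Sigma_1 = [h_-(\varphi),h_m(\varphi)]$, and
  $h_-(\varphi) > 0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{ideals} the only closed totally invariant sets are
$\emptyset$ and $\Dh$. Let $\beta \neq 0$ be outside $\Sigma_F$. By Lemma
\ref{core} either $A_\beta = \emptyset$ or $A_\beta = \Dh$, and then
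$\Pl(\beta) > 0$ or $\Pu(\beta) < 0$ by \eqref{signs}. Together with Theorem
\ref{criterion} this proves \eqref{formula}.

Assume that $\varphi$ is not injective. The sets
$E_n = \{c \in \Dh : \ \#\psi^{-n}(c) = 1\}$ are closed and decreasing, and
their intersection $E$ satisfies $\psi^{-1}(E) \subseteq E \neq \Dh$. The
closed totally invariant set $\bigcap_n \psi^{-n}(E)$ must therefore be empty.
By compactness and the surjectivity of $\psi$ we get $E = \emptyset$, and then
$E_N = \emptyset$ for some $N$. Hence
$$
\Pl(0) = h_-(\varphi) \geq N^{-1}\log 2 > 0 .
$$
Since $\Pl$ is continuous, $\Sigma_F$ avoids a neighbourhood of $0$, so $T_F$
is compact. It is connected by Theorem \ref{gaps}, which proves 1). Now 2) and
3) follow from \eqref{formula} and Corollary \ref{positive}.
\end{proof}

\begin{remark}
When $\varphi$ is a homeomorphism, $Z_n(\beta,x) = Z_n(1,x)^\beta$. Condition
3) of Theorem \ref{criterion} then depends only on the sign of $\beta$, and the
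set \eqref{formula} is symmetric because $\Pl(-\beta) = -\Pu(\beta)$. In this
way we recover the two results from \cite{CT} quoted in the introduction.
\end{remark}

\section{The sets that occur}

In this section $\sigma$ denotes the one-sided shift. A subshift $X$ is
required to satisfy $\sigma(X) = X$, and $[z]$ is the set of sequences in $X$
that begin with the word $z$.

\subsection{Without simplicity}

\begin{prop}\label{allsets}
For every closed subset $K$ of $\mathbb R \setminus \{0\}$ there are a subshift
and a continuous potential $F$ on it such that $\Sigma_F = K$. When $K$ is a
bounded subset of $(0,\infty)$ one can take $F = 1$.
\end{prop}

\begin{proof}
Let $C \subseteq [0,1]$ be compact and non-empty. Let
$S_C \subseteq \{0,1\}^{\mathbb N}$ be the closure of the set of mechanical
sequences
$$
\left( \lfloor (n+1)t + \theta \rfloor - \lfloor nt + \theta \rfloor
\right)_{n \geq 0}, \qquad t \in C, \ \theta \in [0,1) .
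$$
Then $S_C$ is a subshift. The first $n$ symbols of a mechanical sequence are
determined by the position of $(t,\theta)$ relative to the lines
$kt + \theta = j$, $1 \leq j \leq k \leq n$, so $S_C$ has $O(n^4)$ words of
length $n$. For $d \geq 2$, let $X_C \subseteq \{0,1,\dots,d\}^{\mathbb N}$ be
the subshift of sequences $x$ such that $(\min\{x_n,1\})_n \in S_C$. By
compactness of $C$ there is for each $x \in X_C$ a number $\tau(x) \in C$ such
that the number of non-zero symbols in any block of length $n$ in $x$ differs
from $n\tau(x)$ by at most $1$. It follows that $\tau : X_C \to C$ is a
continuous shift invariant surjection, and that
$$
d^{n\tau(x)-1} \leq \#\sigma^{-n}(x) \leq O(n^4)\, d^{n\tau(x)+1} .
$$
Let $F = g \circ \tau$, where $g : C \to \mathbb R$ is continuous. Then
$\frac1n \log Z_n(\beta,\cdot)$ converges in the norm of $D$ to
$H = \tau \log d - \beta g \circ \tau$. If $H$ has a zero, Theorem
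\ref{criterion} gives a $\beta$-KMS state. If not, $H$ is bounded away from
zero, $A_\beta = \{c \in \Dh : H(c) \leq 0\}$ is closed, and
$Z_n(\beta,\cdot) \to \infty$ outside $A_\beta$, so there is none. Hence
$$
\Sigma_F = \left\{ \beta \neq 0 : \ t\log d = \beta g(t) \text{ for some }
t \in C \right\} .
$$
When $K \subseteq (0,\log d]$ we take $g = 1$ and
$C = \{0\} \cup (\log d)^{-1}K$. In general we take $d = 2$,
$$
C_\pm = \{0,1\} \cup \left\{ \frac{\beta}{1+\beta} : \ \beta > 0, \
\pm\beta \in K \right\}, \qquad g_\pm(t) = \pm(1-t)\log 2 .
$$
This realizes $K \cap (0,\infty)$ on $X_{C_+}$ and $K \cap (-\infty,0)$ on
$X_{C_-}$, and hence $K$ on their disjoint union.
\end{proof}

\subsection{Simple algebras}

All the sets listed in 1) of Theorem \ref{simple} occur, and for the same map.

\begin{prop}\label{allintervals}
There is a two-to-one local homeomorphism $\varphi$ with
$C^*_r(\Gamma_\varphi)$ simple such that for every compact interval $J$ there
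is a continuous potential $F$ with
$\Sigma_F = \{\beta \neq 0 : \ 1/\beta \in J\}$.
\end{prop}

\begin{proof}
Let $h$ be a minimal homeomorphism of $Y = \mathbb T^2$ which is not uniquely
ergodic, \cite{F}, and let $\varphi = \sigma \times h$ on
$X = \{0,1\}^{\mathbb N} \times Y$. A closed totally invariant set is invariant
under changes of finitely many symbols in the first factor, so it has the form
$\{0,1\}^{\mathbb N} \times Y'$ with $h(Y') = Y'$. It is therefore trivial. As
$\varphi$ has no periodic points, the algebra is simple by Proposition
\ref{ideals}.

Since $J = \{0\}$ gives the empty set we may assume that $J \neq \emptyset$.
Take a real-valued continuous function on $Y$ which separates two invariant
measures. Composing it with an affine map we get a function $f$ whose integrals
against the $h$-invariant probability measures fill out exactly $J$. Set
$F(\omega,y) = f(y)\log 2$. Then
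$$
\frac1n \log Z_n(\beta,(\omega,y)) = \Big( 1 - \frac{\beta}{n} \sum_{j=1}^n
f(h^{-j}(y)) \Big) \log 2 .
$$
The minimum and the maximum of the ergodic averages of $f$ converge to the
endpoints of $J$, since condensation points of averages of point masses along
orbit segments are invariant, \cite[Theorem 6.9]{W}. Thus $\Pl(\beta)$ and
$\Pu(\beta)$ are the minimum and the maximum of $(1 - \beta t)\log 2$ over
$t \in J$. Apply \eqref{formula}.
\end{proof}

The disjoint union of $k$ copies of this system shows that the length of the
chain in Theorem \ref{gaps} cannot be improved.

\subsection{The gauge action of a subshift}

Fix $0 < a \leq b < \infty$. We construct a subshift whose algebra is simple
and for which $h_- = a$ and $h_m = b$. It is a coded system in the sense of
\cite{BH}. The fact that the entropy of such a system can exceed the growth
rate of the concatenations of its code words goes back to Petersen, \cite{Pe}.
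The additional work here is needed to make the $C^*$-algebra simple.

Choose a subshift of entropy $b$, for example the beta-shift with base $e^b$,
\cite[\S 7.3]{W}. Let $\mathcal A$ be its alphabet and $\mathcal L$ its
language, including the empty word $\varepsilon$. Set $t = e^{-a}$. Since
$\mathcal L$ has at least $e^{nb}$ words of length $n$,
\begin{equation}\label{diverge}
\sum_{v \in \mathcal L} t^{|v|} = \infty .
\end{equation}
Call $Q \subseteq \mathcal L$ \emph{admissible} when it is finite, contains
$\varepsilon$, and contains all suffixes of its elements.

\begin{lemma}\label{tune}
There are an integer $p \geq 1$ and admissible sets $Q_j$, $j \geq p$, such
that
\begin{enumerate}
\item[1)] every admissible set is equal to $Q_j$ for all $j$ in arbitrarily
  long intervals of integers, and
\item[2)] $\sum_{j \geq p} \sum_{v \in Q_j} t^{1+|v|+j} = 1$.
\end{enumerate}
\end{lemma}

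\begin{proof}
Choose $p$ with $\sum_{j \geq p} t^{1+j} < \frac12$ and start with
$Q_j = \{\varepsilon\}$ for all $j$. Enumerate the pairs $(Q,l)$ with $Q$
admissible and $l \geq 1$. For the $i$'th pair, $i \geq 1$, change $Q_j$ to $Q$
on an interval of $l$ integers which is separated from the intervals used
before, and so far out that the sum in 2) increases by less than $2^{-i-1}$.
Then 1) holds, the sum is less than $1$, and infinitely many indices
$j_1 < j_2 < \dots$ have not been used.

List $\mathcal L$ in order of non-decreasing length. The non-empty finite
initial segments of the list are admissible. For $i = 1,2,\dots$, change
$Q_{j_i}$ to the longest initial segment for which the sum remains less than
$1$; it exists by \eqref{diverge}. After the $i$'th change the sum is at least
$1 - t^{1+j_i}$, because one more word would add at most $t^{1+j_i}$. In the
limit we get 2).
\end{proof}

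Add two new symbols $0$ and $*$ to $\mathcal A$. The \emph{code words} are
$$
{*}v0^j, \qquad j \geq p, \ v \in Q_j .
$$
Let $\mathcal M$ be the set of subwords of finite concatenations of code words,
and let $X$ be the subshift with language $\mathcal M$. A word or a sequence is
\emph{plain} when it does not contain $*$. We use the following three
properties.
\begin{enumerate}
\item[a)] If $u{*}$ and ${*}u'$ are in $\mathcal M$, then so is $u{*}u'$.
\item[b)] The plain words in $\mathcal M$ are the words $v0^i$ with
  $v \in \mathcal L$ and $i \geq 0$. For each of them,
  ${*}v0^i \in \mathcal M$.
\item[c)] If $w$ is plain and $w{*} \in \mathcal M$, then ${*}w$ is a code word
  or $w = 0^i$ with $0 \leq i < p$.
\end{enumerate}
Here a) holds because $*$ occurs exactly at the beginning of each code word, b)
holds because every $v \in \mathcal L$ lies in $Q_j$ for arbitrarily large $j$,
and c) holds because each $Q_j$ is closed under taking suffixes.

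\begin{lemma}\label{entry}
For every $x \in X$ there is a word $e$ of length $p+2$ which begins with $*$
and satisfies $ex \in X$. For every $z \in \mathcal M$ there is an $n$ such
that $\sigma^n([z]) = X$.
\end{lemma}

\begin{proof}
By a), b) and c), either ${*}x \in X$ or $x$ begins with $0^i{*}$ for some
$i < p$. Take $e = {*}0^p{*}$ in the first case and $e = {*}0^{p+1}$ in the
second. For the last statement extend $z$ to the right to a word $z'$ such that
$z'{*} \in \mathcal M$. Then $z'ex \in X$ by a), so $n = |z'| + p + 2$ works.
\end{proof}

For $x \in X$ and $l \geq 1$, let $\mathcal P_l(x)$ be the set of words $w$
with $|w| \leq l$ and $wx \in X$.

\begin{lemma}\label{pasts}
For every $x \in X$ and $l \geq 1$ there is a $z \in \mathcal M$ such that
$\mathcal P_l(y) = \mathcal P_l(x)$ for all $y \in [z]$.
\end{lemma}

\begin{proof}
When $z$ ends with $*$, a) shows that
$\mathcal P_l(y) = \{w : \ |w| \leq l, \ wz \in \mathcal M\}$ for all
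$y \in [z]$. If $x$ is not plain we can therefore let $z$ be a prefix of $x$
ending with $*$.

Assume that $x$ is plain, and let $W$ be the set of plain words in
$\mathcal P_l(x)$. It suffices to find a word $z$ ending with $*$ such that
\begin{equation}\label{implications}
wz \in \mathcal M \ \Rightarrow \ w \in W \ \Rightarrow \
{*}wz \in \mathcal M
\end{equation}
for all plain $w$ with $|w| \leq l$. Indeed, by b) and \eqref{implications} the
four conditions $wx \in X$, ${*}wx \in X$, $wz \in \mathcal M$ and
${*}wz \in \mathcal M$ are then equivalent for such $w$, and a word which is
not plain is handled by applying a) at its last $*$.

If $x$ begins with $0$, then $x = 0^\infty$ and $W$ consists of all plain words
in $\mathcal M$ of length at most $l$. Choose $j$ such that
$Q_j = \dots = Q_{j+l} = \{v \in \mathcal L : |v| \leq l\}$, and set
$z = 0^j{*}$. The first implication is trivial, and the second holds because
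${*}v0^{i+j}$ is a code word when $v \in \mathcal L$ and $|v| + i \leq l$.

If $x$ begins with $x_0 \in \mathcal A$, the set
$Q = \{\varepsilon\} \cup \{wx_0 : w \in W\}$ is contained in $\mathcal L$ by
b), and it is admissible. Choose $j$ with $Q_j = Q$ and set $z = x_00^j{*}$.
For a plain word $w$ we have $w \in W$ if and only if ${*}wx_00^j$ is a code
word, so \eqref{implications} follows from c).
\end{proof}

\begin{lemma}\label{issimple}
$C^*_r(\Gamma_\sigma)$ is simple.
\end{lemma}

\begin{proof}
We first recall the standard description of $D$ for a subshift, cf.
\cite{Th1}. For words $u,v$ and a finite set $\mathcal F$ of words containing
$u$ and $v$, let $G(u,v,\mathcal F)$ be the characteristic function of
$$
\left\{ (ux,|u|-|v|,vx) : \ wx \in X \text{ for all } w \in \mathcal F
\right\} .
$$
The functions $G(u,v,\{u,v\})$ span a dense subspace of $C_c(\Gamma_\sigma)$.
We have $G(u,v,\mathcal F)^* = G(v,u,\mathcal F)$ and
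$$
G(u,v,\mathcal F) \star G(vq,v',\mathcal F') =
G(uq,v',\mathcal Fq \cup \mathcal F') ,
$$
while $G(u,v,\mathcal F) \star G(u',v',\mathcal F') = 0$ when neither of $v,u'$
is a prefix of the other. Every element of $C^*_r(\Gamma_\sigma)$ can therefore
be approximated by linear combinations of such functions. Applying the
conditional expectation we see that every element of $D$ is a uniform limit of
linear combinations $g$ of functions $G(u,u,\mathcal F)$. For each such $g$
there are $k \leq l$ such that $g(y)$ depends only on the first $k$ symbols of
$y$ and on $\mathcal P_l(\sigma^k(y))$. Write $y = ux$ with $|u| = k$, and let
$z$ be the word given by Lemma \ref{pasts} for $x$ and $l$. The cylinder $[uz]$
is non-empty since $u \in \mathcal P_l(x)$, and $g$ is constant equal to $g(y)$
on it.

It follows that every non-zero $f \geq 0$ in $D$ is bounded below by a constant
$\delta > 0$ on some non-empty cylinder. By Lemma \ref{entry} there is an $n$
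such that $L_0^n(f) \geq \delta$ on $X$, and hence on $\Dh$. This means that
for every non-empty open $U \subseteq \Dh$ we have $\psi^n(U) = \Dh$ for all
large $n$. In particular, there are no non-trivial closed totally invariant
sets. If $\psi^{i+j} = \psi^i$ on $U$ for some $i \geq 0$ and $j \geq 1$, then
$\psi^j$ is the identity on $\Dh$, which is absurd since $\sigma$ is not
injective. By Baire's theorem the points that are not pre-periodic are dense,
and Proposition \ref{ideals} applies.
\end{proof}

\begin{thm}\label{subshift}
Let $0 < a \leq b < \infty$. There is a subshift whose $C^*$-algebra is simple
and whose gauge action satisfies $\Sigma_1 = [a,b]$.
\end{thm}

\begin{proof}
By Lemma \ref{issimple} and Theorem \ref{simple} it remains to show that
$h_-(\sigma) = a$ and $h_m(\sigma) = b$ for the subshift $X$ above. Let $c_n$
be the number of code words of length $n$, and $r_n$ the number of
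concatenations of code words of total length $n$, with $r_0 = 1$. By Lemma
\ref{tune}, $\sum_n c_nt^n = 1$. Since $r_n = \sum_{k=1}^n c_kr_{n-k}$ for
$n \geq 1$, we find that $r_nt^n \leq 1$ for all $n$ and that
$\sum_n r_nt^n = \infty$. Thus $\limsup_n \frac1n \log r_n = a$. By Lemma
\ref{entry} and a),
$$
\#\sigma^{-(n+p+2)}(x) \geq r_n
$$
for all $x \in X$, whence $h_-(\sigma) \geq a$.

Let $q_n$ be the number of words $u$ of length $n$ with $u{*} \in \mathcal M$.
Such a word consists of a word $w$ as in c), followed by a concatenation of
code words. Hence
\begin{equation}\label{qn}
q_nt^n \leq \sum_{i=0}^n (1 + c_{i+1})t^i \, r_{n-i}t^{n-i} \leq
\frac{1}{1-t} + \frac1t .
\end{equation}
When $x$ begins with $*$ we have $\#\sigma^{-n}(x) = q_n$, so
$h_-(\sigma) \leq a$.

By b) the number $f_n$ of plain words of length $n$ in $\mathcal M$ satisfies
$\lim_n \frac1n \log f_n = b$, and $\#\sigma^{-n}(0^\infty) \geq f_n$. Hence
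$h_m(\sigma) \geq b$. By cutting a word at its last $*$ we see that
$\mathcal M$ has at most $f_n + \sum_{i=0}^{n-1} q_if_{n-1-i}$ words of length
$n$. By \eqref{qn}, and since $a \leq b$, this number has exponential growth
rate $b$. Thus $h_m(\sigma) \leq b$.
\end{proof}

\end{document}
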